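\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\Pr}[1]{\mathbb{P}\bigl(#1\bigr)}

\begin{document}

\title{Brownian local minima and the uniform sample:\\
a back-and-forth proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved that the local minimizers of a Brownian path can be listed,
using extra randomness, as a sequence of independent uniform random variables.
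We give a short elementary proof. The two random sets are matched point by
point, back and forth, and each partner is found by rejection sampling.
\end{abstract}

\section*{Introduction}

A Brownian path $\om=(b_t)_{t\in[0,1]}$ determines the set of its local
minimizers,
\begin{equation}\label{eq:M}
M_\om=\{s\in(0,1): b_s<b_t \text{ for all $t\ne s$ close enough to $s$}\}\,.
\end{equation}
A sequence $u=(u_1,u_2,\dots)$ of independent uniform points of $(0,1)$
determines the set
\begin{equation}\label{eq:S}
S_u=\{u_1,u_2,\dots\}\,,
\end{equation}
called the unordered uniform infinite sample. Tsirelson \cite{Ts1} showed that
the two sets can be made to coincide. (Here and below $\mes$ is the Lebesgue
measure.)

\begin{thm}
Some probability measure $J$ on $C[0,1]\times(0,1)^\infty$ has the Wiener
measure and $\mes^\infty$ as its marginals, and gives probability $1$ to the
event $M_\om=S_u$.
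\end{thm}

Two proofs are known to us, both due to Tsirelson. Both go through a lemma
\cite[2.1]{Ts1} that extracts a random sequence from a Poisson process in a
strip, and exhausts that process if the successive conditional densities of the
sequence have infinite sum. In \cite{Ts1} the divergence is deduced from an
explicit conditional density of a Brownian minimizer and the mixing property
of Brownian scaling. The second proof \cite{Ts2,Ts3}, which covers more general
sets, builds a suitable enumeration by alternating steps. Its points
(`selectors') come from a duality theorem for measures with given marginals,
Kellerer's theorem \cite{Ke} in the published version, applied conditionally
on the points chosen earlier.

The proof below needs no Poisson process, no divergent series, no mixing and no
duality. We match the two sets with each other directly (Sect.~\ref{sect2}).
This is possible because both have an extension property, which one union
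bound establishes for the two at once (Sect.~\ref{sect3}). Of Brownian motion
we use the independent increments and the arcsine law (Sect.~\ref{sect4}).
Section~\ref{sect5}, not needed for the theorem, recovers the general result
of \cite{Ts2}.

The ingredients have their own history. Choosing selectors with prescribed
distributions, and alternating two kinds of steps, are ideas of
\cite{Ts2,Ts3}, the closest earlier work. The plan `union bound, extension
property, back and forth' is the classical proof that the countable random
graph is unique; see \cite{Ca}. The acceptance rule in Lemma~\ref{step} is the
filling scheme (see Rost \cite{Ro}), also known as greedy rejection sampling
\cite{HJMR}; Thorisson \cite{Th} constructs couplings by a similar exhaustion.
Our contribution is the extension property \ref{generic}(b) and the
observation that it is just what makes this rule terminate.

\section{Definitions}\label{sect1}

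All probability spaces are standard. By a \emph{random countable set} we mean
$X=\{X_1,X_2,\dots\}$, where the $X_i$ are random variables with values in
$(0,1)$; repetitions are allowed. The next definition is taken from
\cite[Sect.~1]{Ts1}.

\begin{definition}\label{same}
Random countable sets $X$ on $(\Om,P)$ and $X'$ on $(\Om',P')$ are
\emph{identically distributed} if $X(\om)=X'(\om')$ almost surely with respect
to some joining, that is, some measure on $\Om\times\Om'$ with marginals $P$
and $P'$.
\end{definition}

Let $X^k_{\ne}$ be the set of all $k$-tuples $z=(z_1,\dots,z_k)$ of pairwise
different points of $X$. For $A\subset(0,1)^k\times(0,1)$ put
$A_z=\{x:(z,x)\in A\}$. We allow $k=0$; then $z$ is the empty tuple, and
$(0,1)^0$ is a single point of measure $1$.

\begin{definition}\label{generic}
A random countable set $X$ is \emph{generic} if for every $k\ge0$:

(a) for each Borel set $N\subset(0,1)^k$ of measure zero,
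$X^k_{\ne}\cap N=\emptyset$ a.s.;

(b) for each Borel set $A\subset(0,1)^k\times(0,1)$, almost surely every
$z\in X^k_{\ne}$ satisfies
\[
\mes A_z>0\quad\Longrightarrow\quad
A_z\cap\bigl(X\setminus\{z_1,\dots,z_k\}\bigr)\ne\emptyset\,.
\]
\end{definition}

By (a), a random element of $X^k_{\ne}$ has a density, no matter how it is
chosen. By (b), applied to the whole cube for each $k$, the set $X$ is a.s.\
infinite. Both conditions survive when $\Om$ is multiplied by another
probability space.

\section{Main lemma}\label{sect2}

\begin{lemma}\label{main}
Any two generic random countable sets are identically distributed.
\end{lemma}

We shall list the two sets so that the two lists have the same joint
distribution. First we show how to lengthen a list by one point in a
prescribed way.

\begin{lemma}\label{step}
Let $X$ be generic, $Z$ a random element of $X^k_{\ne}$, and $g$ a probability
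density on $(0,1)^k\times(0,1)$ whose first marginal is the distribution of
$Z$. Let $\theta_1,\theta_2,\dots$ be independent uniform random variables on
$(0,1)$, independent of $(Z,X_1,X_2,\dots)$. Then there is a measurable
function $Y$ of all these variables such that $(Z,Y)$ belongs to
$X^{k+1}_{\ne}$ a.s.\ and has density $g$.
\end{lemma}

\begin{proof}
Delete from $X_1,X_2,\dots$ all terms that occur in $Z$, and call the remaining
terms $Y_1,Y_2,\dots$ We examine these candidates in turn until one is
accepted; that one will be $Y$. The function $g_j$ below is the part of $g$
still unfilled after $j$ rounds.

Start with $g_0=g$. Let $R_{j-1}$ be the event that $Y_1,\dots,Y_{j-1}$ are all
rejected. By \ref{generic}(a) the measure
$\Pr{R_{j-1}\cap\{(Z,Y_j)\in\cdot\,\}}$ has a density $h_j$. (All densities are
taken Borel and finite.) On $R_{j-1}$,
\begin{equation}\label{eq:rule}
\text{accept $Y_j$ if}\quad \theta_j\,h_j(Z,Y_j)\le g_{j-1}(Z,Y_j)\,;
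\end{equation}
and put $g_j=(g_{j-1}-h_j)^+$. On the event that $Y_j$ is accepted, $(Z,Y_j)$
has density $\min(h_j,g_{j-1})=g_{j-1}-g_j$. Let $g_j\downarrow g_\infty$, and
let $R=\bigcap_j R_j$ be the event that no candidate is accepted. Summing over
$j$, we see that on the complement of $R$ the pair $(Z,Y)$ has density
$g-g_\infty$. As the distribution of $Z$ is the first marginal of $g$,
subtraction gives
\begin{equation}\label{eq:rest}
\Pr{R\cap\{Z\in C\}}=\int_C\int_0^1 g_\infty(z,x)\,\D x\,\D z
\end{equation}
for all Borel sets $C\subset(0,1)^k$.

Put $A=\{g_\infty>0\}$. Taking $C=\{z:\mes A_z=0\}$ in \eqref{eq:rest} we get
$\mes A_Z>0$ a.s.\ on $R$. So, by \ref{generic}(b), a.s.\ on $R$ some pair
$(Z,Y_j)$ lies in $A$. But on $A$ we have $g_j>0$, that is, $h_j<g_{j-1}$, and
so \eqref{eq:rule} accepts this $Y_j$. Hence $\Pr{R}=0$, and \eqref{eq:rest}
shows that $g_\infty=0$ almost everywhere.
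\end{proof}

\begin{proof}[Proof of Lemma \textup{\ref{main}}]
Let $X$ on $(\Om,P)$ and $X'$ on $(\Om',P')$ be generic. Enlarge each space by
independent uniform variables, a fresh infinite sequence for every step below.
We construct random points $Z_k$ on the first space and $Z'_k$ on the second
so that, for every $k$, the tuples
\[
(Z_1,\dots,Z_k)\in X^k_{\ne}\quad\text{and}\quad
(Z'_1,\dots,Z'_k)\in (X')^k_{\ne}
\]
have the same distribution.

For odd $k$, let $Z_k$ be the first term of $X_1,X_2,\dots$ that differs from
$Z_1,\dots,Z_{k-1}$. By \ref{generic}(a), $(Z_1,\dots,Z_k)$ has a density $g$.
Its marginal on $(0,1)^{k-1}$ is the distribution of $(Z_1,\dots,Z_{k-1})$,
hence also of $(Z'_1,\dots,Z'_{k-1})$. Lemma~\ref{step}, applied to $X'$ and
$g$, supplies $Z'_k$. For even $k$, do the same with the roles of $X$ and $X'$
exchanged.

After $2m$ steps both $X_m$ and $X'_m$ have been listed. Thus
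\[
X=\{Z_1,Z_2,\dots\}\quad\text{and}\quad X'=\{Z'_1,Z'_2,\dots\}\quad\text{a.s.,}
\]
and the sequences $(Z_k)_k$, $(Z'_k)_k$ have the same distribution $\lambda$ on
$(0,1)^\infty$. Let $P_z$ be the conditional distribution of $\om\in\Om$ given
$(Z_k)_k=z$, and define $P'_z$ likewise. Then
\[
J=\int (P_z\times P'_z)\,\lambda(\D z)
\]
has marginals $P$ and $P'$. For $\lambda$-almost every $z$, the equalities
$X(\om)=\{z_1,z_2,\dots\}=X'(\om')$ hold $(P_z\times P'_z)$-a.s. Therefore
$X(\om)=X'(\om')$ holds $J$-a.s.
\end{proof}

\section{A sufficient condition}\label{sect3}

\begin{lemma}\label{rows}
Let $X$ be the set of all entries of a triangular array
$(\xi_{n,j})_{1\le j\le n<\infty}$ of random points of $(0,1)$. Suppose that

(a) for each $n$, the entries $\xi_{n,1},\dots,\xi_{n,n}$ of row $n$ are
independent, and have densities whose sum is at least $n/2$ almost everywhere
on $(0,1)$;

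(b) almost surely, each point of $X$ occurs in all but finitely many rows.

\noindent Then $X$ is generic.
\end{lemma}

\begin{proof}
By (b), almost surely each $z\in X^k_{\ne}$ has, for all large $n$, the form
\begin{equation}\label{eq:tuple}
\zeta=(\xi_{n,j_1},\dots,\xi_{n,j_k})\,,\qquad
j_1,\dots,j_k\text{ pairwise different.}
\end{equation}
There are countably many random vectors \eqref{eq:tuple}, and each has a
density. This proves \ref{generic}(a).

Now fix $A$ and $\eps>0$. Call $\zeta$ \emph{bad} if $\mes A_\zeta\ge\eps$ and
none of the other $n-k$ entries of its row lies in $A_\zeta$. Whenever
$\mes A_z\ge\eps$, the numbers $p_j=\Pr{\xi_{n,j}\in A_z}$ add up to at least
$n\eps/2$, and so
\[
\prod_{j\ne j_1,\dots,j_k}(1-p_j)
\le\exp\Bigl(-\sum_{j\ne j_1,\dots,j_k}p_j\Bigr)\le\E^{k-n\eps/2}\,.
\]
By independence, this bounds the probability that a given $\zeta$ is bad.
Therefore
\[
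\Pr{\text{row $n$ contains a bad tuple}}\le n^k\,\E^{k-n\eps/2}\to0
\quad\text{as }n\to\infty\,.
\]
The entries of a row are a.s.\ pairwise different. So, outside a null event, a
tuple $z$ that violates \ref{generic}(b) with $\mes A_z\ge\eps$ yields a bad
tuple in every sufficiently late row. This has probability zero. Taking
$\eps=1,\frac12,\frac13,\dots$ we obtain \ref{generic}(b).
\end{proof}

\section{Main theorem}\label{sect4}

We use L\'evy's arcsine law in the following form \cite[Theorems 2.11 and
5.26]{MP}: Brownian motion a.s.\ attains its minimum over $[0,1]$ at a single
time, and this time has density $1/(\pi\sqrt{t(1-t)})$ on $(0,1)$. Note that
this density is at least $2/\pi$.

\begin{theorem}\label{theorem}
The sets $M_\om$ and $S_u$ are identically distributed random countable sets.
\end{theorem}

\begin{proof}
By Lemma~\ref{main} it suffices to represent each of them as in
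Lemma~\ref{rows}.

For $S_u$ take $\xi_{n,j}=u_j$. The densities in row $n$ add up to $n$, and
$u_j$ occurs in every row $n\ge j$.

For $M_\om$ let $\xi_{n,j}$ be the minimizer of the path on
$I_{n,j}=[\frac{j-1}n,\frac jn]$. It depends only on the increments within
$I_{n,j}$, so the entries of a row are independent. By scaling, $\xi_{n,j}$ has
a density, which is at least $2n/\pi>n/2$ on $I_{n,j}$. This gives
\ref{rows}(a). Almost surely each of these minimizers is unique and interior
to its interval, and thus belongs to $M_\om$. Conversely, let $s\in M_\om$. For
all large $n$, an interval $I_{n,j}$ containing $s$ lies within the
neighborhood of $s$ that appears in \eqref{eq:M}, and then $s=\xi_{n,j}$. Hence
$M_\om$ is a.s.\ the set of all entries, and \ref{rows}(b) holds.
\end{proof}

This proves the theorem stated in the Introduction, that is,
\cite[Th.~4.7]{Ts1}. (The measurable enumeration of $M_\om$ by pairwise
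different points, required there, is obtained by deleting repetitions from the
array.)

\section{Other random sets}\label{sect5}

The events in Definition~\ref{generic} depend on the set $X$ and not on its
enumeration, so their probabilities are the same for identically distributed
sets. Since $S_u$ is generic, Lemma~\ref{main} gives a characterization.

\begin{corollary}\label{char}
A random countable set is generic if and only if it and $S_u$ are identically
distributed.
\end{corollary}

Tsirelson's general theorem \cite[Th.~1.8]{Ts2} (see also
\cite[Th.~6.1]{Ts3}) follows easily.

\begin{corollary}
Let a random countable set $X$ satisfy the following conditions:

(a) $X$ a.s.\ misses each given Borel set of measure zero, and a.s.\ meets each
given Borel subset of $(0,1)$ of positive measure;

(b) for each $n$, the $n$ fragments $X\cap(\frac{j-1}n,\frac jn)$ can be
enumerated by $n$ independent random sequences.

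\noindent Then $X$ and $S_u$ are identically distributed.
\end{corollary}

\begin{proof}
We check that $X$ is generic. By (a), $X$ a.s.\ contains no rational point, and
every term of the enumerations in (b) has a density. For large $n$ the
coordinates of $z\in X^k_{\ne}$ lie in different fragments. So $z$ is one of
countably many random vectors $\zeta$, each made of terms of $k$ different
enumerations for the same $n$. Each $\zeta$ has a density, whence
\ref{generic}(a).

If $\mes A_z>0$, take $n$ so large that also $k/n<\mes A_z$. Then
$\mes(A_z\cap I)>0$ for some interval $I=(\frac{j-1}n,\frac jn)$ that contains
no coordinate of $z$. For each of the countably many pairs $(\zeta,I)$ of this
kind, the enumeration of $X\cap I$ is independent of $\zeta$. By (a) and
Fubini's theorem, $X$ meets $A_\zeta\cap I$ a.s.\ on the event
$\mes(A_\zeta\cap I)>0$. This gives \ref{generic}(b).
\end{proof}

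\end{document}
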